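\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[parfill]{parskip}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{theorem}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\SW}{\operatorname{SW}}

\begin{document}

\title{Boundary Dehn twists are not always commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lindblad proved that the boundary Dehn twist on a punctured complete intersection of even complex dimension is a commutator in the smooth mapping class group rel boundary. Following Y. Lin, Lindblad asked whether the twist ever survives abelianization for a simply-connected closed 4-manifold. We show that it does: for each positive $m\equiv2\pmod 4$, it generates a direct factor $\Z/2$ for infinitely many symplectic manifolds homeomorphic to the elliptic surface $E(m)$. In the other direction, we show that the abelianized twist vanishes for every complete intersection of complex dimension at least 2, even or odd, and for a large class of hypersurface sections of arbitrary smooth projective varieties. For complete intersections of odd dimension the twist is a power of the Milnor sphere, and its commutator length is exactly two for infinitely many of them in each complex dimension $5,9,13,\dots$.
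\end{abstract}

\maketitle

\section{Background and main results}\label{sec:intro}

Write $\Gamma(M)$ for the group of smooth isotopy classes of orientation-preserving diffeomorphisms of a compact oriented manifold $M$, where diffeomorphisms and isotopies are the identity near $\partial M$. Let $X$ be closed, connected and of dimension at least 3, and let $X^\circ$ be $X$ with an open ball deleted. Turning the spheres of a collar of $\partial X^\circ$ through an essential loop of rotations defines the \emph{boundary Dehn twist} $\delta_X\in\Gamma(X^\circ)$, a central element of order at most 2. We write $\delta_X^{ab}$ for its class in the abelianization $\Gamma(X^\circ)^{ab}$. The oriented frame bundle fits into an exact sequence
\[\pi_1(\operatorname{Fr}X)\to\Gamma(X^\circ)\to\Gamma(X)\to1.\]
For simply-connected $X$, this shows that $\delta_X$ generates the kernel of $\Gamma(X^\circ)\to\Gamma(X)$ and is trivial unless $X$ is spin \cite{Gia,OP}.

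In dimension four, gauge theory detects $\delta_X$ for homotopy $K3$ surfaces \cite{BK22,KrM}, for many elliptic surfaces and complete intersections \cite{BK25}, and for certain connected sums \cite{JLin,Til}. Konno \cite{Kon} has recently enlarged these lists considerably. Y. Lin \cite{YLin} found that $\delta^{ab}_{K3}$ nevertheless vanishes, and asked whether the same holds for every simply-connected closed 4-manifold. Lindblad \cite[Theorem 1.1]{Lind} then used pairs of commuting involutions to write $\delta_X$ as a single commutator for complete intersections of even complex dimension, for the elliptic surfaces $E(m)$, for some related spaces, and for connected sums of these. The same paper shows that $\delta_X$ can survive in the abelianization of the Torelli subgroup, and asks again whether a simply-connected closed 4-manifold can have $\delta^{ab}_X\ne0$ \cite[Question 1.3]{Lind}.

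We extend the vanishing of $\delta_X^{ab}$ to odd complex dimensions and to varieties with no assumed symmetry, show that one commutator is then not always enough, and answer the question. To state the result, recall that for $n\ge3$ the group $\Gamma(D^{2n})$ is the group of homotopy $(2n+1)$-spheres. Extension by the identity maps it to the center of $\Gamma(M)$ for any connected oriented $2n$-manifold $M$ with nonempty boundary. For odd $n$, the \emph{Milnor sphere} $\mu$ is the boundary of the $E_8$-plumbing, and we use the same name for its image in $\Gamma(M)$.

\begin{theorem}[Main Theorem]\label{thm:main}\leavevmode
\begin{enumerate}[(a)]
\item We have $\delta_X^{ab}=0$ when $X$ is one of the following, or a connected sum of such manifolds:
\begin{itemize}
\item a smooth complete intersection of any complex dimension $n\ge2$;
\item a transverse intersection, of even complex dimension $n\ge2$, of any smooth connected projective variety with a hypersurface of degree $e$, provided that $n=2$ or $e\ge2$.
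\end{itemize}
\item Let $X$ be a smooth complete intersection of odd complex dimension $n\ge3$ and total degree $d$. Then $\delta_X$ is a power of $\mu$. It is a commutator if $n=3$, and it is a product of two commutators once $d$ exceeds a constant depending only on $n$. If $n\equiv1\pmod4$ and $d\equiv\pm3\pmod8$, it is not a commutator.
\item For each positive integer $m\equiv2\pmod4$, there are infinitely many pairwise nondiffeomorphic symplectic 4-manifolds $X$ homeomorphic to $E(m)$ for which
\[\Gamma(X^\circ)\cong\Z/2\times\Gamma(X),\]
with $\delta_X$ generating the first factor. In particular, $\delta_X^{ab}\neq0$.
\end{enumerate}
\end{theorem}

Part (c) settles the question of Y. Lin and Lindblad, already among homotopy $K3$ surfaces. Since $\delta_{E(m)}$ is a commutator, it also shows that the vanishing of $\delta_X^{ab}$ depends on the smooth structure. Part (a) covers every smooth very ample divisor in every smooth projective threefold. For example, it applies to complete intersection surfaces in Grassmannians, and to those of positive multidegrees in products of projective spaces without the parity condition of \cite[Proposition 3.1]{Lind}. Its conclusion is a product of commutators, whereas Lindblad obtains one explicit commutator for the spaces treated in \cite{Lind}. Part (b) shows that this weakening is forced: Lindblad's statement is false for the cubic fivefold. For threefolds, see also the work of Kreck and Su \cite{KS} and Remark \ref{rmk:cubic}.

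The theorem can be translated into the language of bundles as in \cite[Proposition 2.1]{YLin} and \cite[Subsection 4.4]{Lind}. All our bundles are smooth and fiberwise oriented. Suppose $\delta_X$ is a product of $g$ commutators, or of $g$ squares. The factors are the monodromies of an $X$-bundle with a framed section over an orientable, respectively nonorientable, surface of genus $g$ with one boundary circle. Rotating the deleted ball isotopes $\delta_X$ to the identity of $X$, so we can cap off with $X\times D^2$. The section of the resulting bundle has normal bundle with $w_2\ne0$. Conversely, given such a section over an orientable surface of genus $g$, framing it away from a disk writes $\delta_X$ as a product of $g$ commutators. This gives the first two statements below, and the third is part of Proposition \ref{pro:four}.

\begin{corollary}\label{cor:bundles}
For $X$ as in Theorem \ref{thm:main}(a), some $X$-bundle over a closed orientable surface has a section with non-spin normal bundle. For complete intersections with $n\ge5$, $n\equiv1\pmod4$ and $d\equiv\pm3\pmod 8$ sufficiently large, the least genus of such a surface is two. For the manifolds constructed for Theorem \ref{thm:main}(c), every $X$-bundle over a CW complex has spin vertical tangent bundle.
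\end{corollary}

The proof is divided into four propositions, one per section. Proposition \ref{pro:milnor} in Section \ref{sec:milnor} uses surgery to find relations in the mapping class groups of Milnor fibers. Proposition \ref{pro:even} in Section \ref{sec:even} combines these with a Lefschetz pencil to treat even dimensions. Proposition \ref{pro:odd} in Section \ref{sec:odd} gives part (b) and the odd-dimensional case of part (a). Connected sums are then covered by \cite[Lemma 4.6]{Lind}, which says that in dimension at least 4, if $\delta_{X_1}$ and $\delta_{X_2}$ are products of $g$ commutators, then so is $\delta_{X_1\#X_2}$. Finally, Proposition \ref{pro:four} in Section \ref{sec:four}, which can be read independently, gives part (c). There we use knot surgery to force every diffeomorphism to fix an isotropic subspace of dimension $b^+$ pointwise. A constraint of Baraglia and Konno then obstructs non-spin bundles whatever their monodromy.

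Our four-dimensional examples all have signature congruent to 16 modulo 32, and they depend on having many basic classes. This leaves the following open.

\begin{question}
Can $\delta_X^{ab}$ be nontrivial for a simply-connected closed 4-manifold whose signature is divisible by 32, or for a simply-connected complex surface?
\end{question}

\section{Open books and Milnor fibers}\label{sec:milnor}

The relations needed for parts (a) and (b) already hold in the Milnor fibers $M_k$ of the $A_k$ singularities
\[g_k(z):=z_0^{k+1}+z_1^2+\cdots+z_n^2.\]
They are recorded in Proposition \ref{pro:milnor}, where $\tau_1$ is the Picard--Lefschetz twist about the first vanishing sphere.

\begin{proposition}\label{pro:milnor}
If $n\ge2$ is even, $\tau_1^2$ lies in the commutator subgroup of $\Gamma(M_2)$. If $n\ge3$ is odd, $\mu$ lies in the commutator subgroup of $\Gamma(M_4)$.
\end{proposition}

This auxiliary result is close to known ones. The order of $\tau_1$ in even dimensions is studied by Keating and Randal-Williams \cite{KRW}. For connected sums of enough copies of $S^n\times S^n$, the vanishing of $\mu$ in the abelianization is due to Galatius and Randal-Williams \cite{GRW} and Krannich \cite{Kra}. We collect standard facts in Subsection \ref{sub:facts}, give a criterion for isotopy in Subsection \ref{sub:criterion}, and apply it in Subsection \ref{sub:powers}.

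\subsection{Definitions and standard facts}\label{sub:facts}

For $f\in\Gamma(M)$, the \emph{open book} $O(M,f)$ is the mapping torus of $f$ with $\partial M\times D^2$ glued in. We regard $M$ as one of its pages. If $\Sigma$ is a homotopy sphere, then $O(M,f\Sigma)=O(M,f)\,\#\,\Sigma$.

The manifold $M_k$ is a plumbing of $k$ copies of the disk cotangent bundle of $S^n$ along a chain. The twists $\tau_1,\dots,\tau_k$ about the cores satisfy the braid relations, so they are conjugate in $\Gamma(M_k)$. The twist belonging to any critical point of a morsification of $g_k$ is also conjugate to $\tau_1$. For $j\le k$, the subplumbing $M_j\subset M_k$ carries $\tau_1,\dots,\tau_j$. The monodromy of the Milnor open book is $h_k=\tau_1\cdots\tau_k$. See \cite{AGV} and \cite[Section 6]{KhS} for these facts. When $n=2$, we have $\tau_1^2=1$ in $\Gamma(M_1)$ \cite{Sei}.

Let $V_{k,p}$ be the Milnor fiber of $g_k(z)+w^p$. It is an $n$-connected parallelizable $(2n+2)$-manifold, and $H_{n+1}(V_{k,p})$ is free of rank $k(p-1)$. Its boundary is the $p$-fold cyclic cover of $S^{2n+1}$ branched along the link of $g_k$, which is $O(M_k,h_k^p)$ \cite{DK}.

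We also use the following from \cite{KeM}, for $n\ge3$. In a simply-connected $(2n+2)$-manifold, every spherical class in $H_{n+1}$ is represented by an embedded sphere. If $n$ is odd, such a sphere has trivial normal bundle as soon as that bundle is stably trivial and the self-intersection number is zero.

For odd $n$ and $j\in\Z$, let $P_j$ be the boundary connected sum of a punctured $S^{n+1}\times S^{n+1}$ and $|j|$ copies of the $E_8$-plumbing, oriented so that $\sigma(P_j)=-8j$. It is $n$-connected and parallelizable, its intersection form is even and unimodular, and $\partial P_j=\mu^{-j}$.

\subsection{A criterion for isotopy}\label{sub:criterion}

The next lemma is a form of Kreck's elementary surgery obstruction \cite{Kre}. Kreck and Su \cite{KS} take the same route from a bordism to an isotopy.

\begin{lemma}\label{lem:surgery}
Let $n\ge3$, let $M$ be a compact simply-connected oriented $2n$-manifold with nonempty boundary, and let $f\in\Gamma(M)$. Suppose $O(M,f)$ bounds a compact simply-connected manifold $V$ with $H_j(V,M)=0$ for $j\le n$. Suppose that an isotropic subgroup $U\subset H_{n+1}(V)$ maps isomorphically onto a direct summand of half rank in $H_{n+1}(V,M)$, and has a basis represented by embedded spheres with trivial normal bundles. Then $f=1$.
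\end{lemma}

\begin{proof}
Cut $\partial V$ along $M$ and the opposite page into halves $\partial_\pm\cong M\times[0,1]$. Both halves deformation retract to $M$, so $H_*(V,\partial_\pm)\cong H_*(V,M)$. By Lefschetz duality these groups are free and concentrated in degree $n+1$, and the intersection pairing between $H_{n+1}(V,\partial_-)$ and $H_{n+1}(V,\partial_+)$ is unimodular.

Let $r$ be the rank of $U$. Make the $r$ given spheres disjoint by the Whitney trick, let $V_0$ be their exterior, and let $V'$ be the result of surgery on them. Both $V_0$ and $V'$ are simply-connected. Below the top degree, $H_*(V,V_0)$ is $\Z^r$ concentrated in degree $n+1$, and the map $H_{n+1}(V,\partial_-)\to\Z^r$ records intersection numbers with the spheres. This map is onto, because $U$ is a summand of $H_{n+1}(V,\partial_+)$. Its kernel has rank $r$ and contains the summand $U$, so it equals $U$.

Hence $H_j(V_0,\partial_-)=0$ for $j\le n$, and push-offs of the spheres form a basis of $H_{n+1}(V_0,\partial_-)$. Surgery kills this basis, so $H_j(V',\partial_-)=0$ for $j\le n+1$. The same holds for $\partial_+$, and duality then gives $H_*(V',\partial_\pm)=0$.

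The relative $h$-cobordism theorem now provides a diffeomorphism $\partial_-\to\partial_+$ fixing their common boundary. Under the identifications with $M\times[0,1]$, this is a pseudoisotopy rel boundary from the identity to $f^{\pm1}$. Since $M$ is simply-connected and of dimension at least 6, Cerf's theorem \cite{Cerf} gives $f=1$.
\end{proof}

We will apply the lemma to boundary connected sums $V\natural P$, where $\partial V=O(M,f)$ and $\partial P$ is a homotopy sphere. The conclusion is then $f=(\partial P)^{-1}$.

\subsection{Powers of the monodromy}\label{sub:powers}

\begin{proof}[Proof of Proposition \ref{pro:milnor}]
The case $n=2$ was recalled above, so let $n\ge3$. We have $H_j(V_{k,p},M_k)=0$ for $j\le n$, and there is an exact sequence
\[0\to H_{n+1}(V_{k,p})\to H_{n+1}(V_{k,p},M_k)\to H_n(M_k)=\Z^k\to0.\]
So the middle group has rank $kp$ and contains the left one as a summand. Write $\tau$ for the common class of the $\tau_i$ in the abelianization.

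Suppose $n$ is even. The manifolds $V_{1,4}$, $V_{2,3}$ and $P:=V_{1,3}$ are Milnor fibers of types $A_3$, $D_4$ and $A_2$, with skew-symmetric intersection forms, and $\partial P$ is the Kervaire homotopy sphere. On each, let $q$ be the mod 2 quadratic refinement which equals 1 on the basis of vanishing spheres given by the Dynkin diagram. Classes with $q=0$ are represented by spheres with trivial normal bundle, and the same is true in boundary connected sums \cite[Section 8]{KeM}. (For $n=6$, all the normal bundles are trivial.)

Call the basis $a_1,a_2,a_3$ for $A_3$ and $a_1,\dots,a_4$ for $D_4$, with $a_2$ the central vertex and $a_i\cdot a_2=1$ for $i\ne2$. Call the basis for $P$ $b_1,b_2$, with $b_1\cdot b_2=-1$. Let $U$ be spanned by
\[a_1+b_1,\qquad a_2+b_2,\qquad a_1-a_3,\]
together with $a_1-a_4$ in the case of $D_4$. This is an isotropic summand on which $q$ vanishes. Its rank is $3=(4+2)/2$ for $V_{1,4}\natural P$ and $4=(6+2)/2$ for $V_{2,3}\natural P$. Lemma \ref{lem:surgery} gives
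\[\tau_1^4=(\partial P)^{-1}=(\tau_1\tau_2)^3\]
in $\Gamma(M_2)$, and therefore $2\tau=0$.

Suppose $n$ is odd, and let $(k,p)$ be $(2,6)$ or $(4,10)$. Then $\partial M_k$ is a homotopy sphere. The action of $h_k$ on $H_n(M_k)$ has the distinct eigenvalues $-\zeta$ with $\zeta^{k+1}=1\ne\zeta$, so $h_k^p$ acts trivially. It follows that $H_n(\partial V_{k,p})\cong\Z^k$. This group is the cokernel of the intersection form of $V_{k,p}$, so that form is the sum of a zero form of rank $k$ and an even unimodular form.

By Brieskorn's formula \cite{Bri}, the signature is, up to a sign depending only on $n$, the sum of the signs of
\[\cos\pi\Big(\frac i{k+1}+\frac jp\Big)\qquad(1\le i\le k,\ 1\le j<p).\]
For $(2,6)$ there are 8 negative terms and no positive ones. For $(4,10)$ there are 28 negative terms and 4 positive ones. The two signatures are thus $8\varepsilon$ and $24\varepsilon$ for a common sign $\varepsilon$.

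After we add $P_\varepsilon$, respectively $P_{3\varepsilon}$, the unimodular part becomes hyperbolic. The sum of the radical and a Lagrangian summand of this part satisfies the hypotheses of Lemma \ref{lem:surgery}. Hence $h_2^6=\mu^\varepsilon$ and $h_4^{10}=\mu^{3\varepsilon}$. In $\Gamma(M_4)^{ab}$ these relations read $12\tau=\varepsilon\mu$ and $40\tau=3\varepsilon\mu$. So $4\tau=0$, and then $\mu=0$.
\end{proof}

\section{Hypersurface sections of even dimension}\label{sec:even}

Proposition \ref{pro:even} is the even-dimensional case of Theorem \ref{thm:main}(a). It includes all complete intersections of even dimension except $\PP^n$, which is not spin and so has trivial twist.

\begin{proposition}\label{pro:even}
Let $n\ge2$ be even, let $Y$ be a smooth connected projective variety of dimension $n+1$, and let $X$ be a transverse intersection of $Y$ with a hypersurface of degree $e$. If $n=2$ or $e\ge2$, then $\delta_X^{ab}=0$.
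\end{proposition}

Subsection \ref{sub:pencils} writes $\delta_X^{ab}$ as an even multiple of the class of a Picard--Lefschetz twist, and Subsection \ref{sub:cusps} shows that twice this class is zero. The factorization is the analogue of the familiar boundary relation for a pencil of curves. Factorizations into such twists on 4-manifolds are studied in \cite{KLMM}.

\subsection{Lefschetz pencils}\label{sub:pencils}

Let $\Pi$ be the projective space of divisors $X_s$ cut on $Y$ by forms of degree $e$, and let $\Delta\subset\Pi$ be the locus of singular ones. We recall some classical facts \cite{Lam}. The smooth members are connected and diffeomorphic to $X$, and $\Delta$ is irreducible or empty. A generic line in $\Pi$ is a Lefschetz pencil: it meets $\Delta$ transversely in $N\ge0$ points, each corresponding to a member with a single node, and its base locus is nonempty and cut out transversely.

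\begin{lemma}\label{lem:pencil}
The Picard--Lefschetz twists of all Lefschetz pencils in $\Pi$ determine one class $\tau\in\Gamma(X^\circ)^{ab}$, which we take to be zero if $N=0$. We have $\delta_X^{ab}=N\tau$, and $N$ is even.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the connected complex manifold of triples $(s,x,\phi)$, where $s\in\Pi$, $x$ is a smooth point of $X_s$, and $\phi$ is a complex frame of $T_xX_s$. Let $\mathcal D\subset\mathcal F$ be the preimage of $\Delta$. Over $\mathcal F\setminus\mathcal D$ there is an $X$-bundle with a framed section, and so a monodromy homomorphism
\[\pi_1(\mathcal F\setminus\mathcal D)\to\Gamma(X^\circ).\]
Suppose $N>0$, so that $\Delta$ is a hypersurface. Since $n\ge2$, the smooth locus of a member with one node is connected. The submersion $\mathcal F\to\Pi$ therefore has irreducible general fiber over $\Delta$, and $\mathcal D$ is an irreducible hypersurface. All its positive meridians are thus conjugate. Their monodromies are the Picard--Lefschetz twists, which proves the first claim.

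Fix a Lefschetz pencil $\PP^1\subset\Pi$ and a point $x$ of its base locus. The spaces $T_xX_s$ form the kernel of a surjection from the trivial bundle with fiber $T_xY$ onto $\mathcal O(1)$, so they form a bundle of degree $-1$. Write $\PP^1=D\cup D'$, where $D$ is a small disk of smooth members, and frame this bundle over the disk $D'$. This lifts $D'$ to a disk in $\mathcal F$ meeting $\mathcal D$ positively in $N$ points, so the monodromy along its boundary has class $N\tau$. On the other hand, the family is trivial over $D$, and along $\partial D$ our framing differs from one defined over $D$ by an essential loop in $GL^+_{2n}(\R)$. That monodromy is therefore $\delta_X$.

The total space of the pencil is a closed oriented manifold of real dimension $2n+2\equiv2\pmod4$, so its Euler characteristic $2\chi(X)-N$ is even.
\end{proof}

\subsection{Members with a cusp}\label{sub:cusps}

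\begin{lemma}\label{lem:cusp}
If some member of $\Pi$ has a singular point of type $A_2$, then $2\tau=0$.
\end{lemma}

\begin{proof}
Let $F$ define the member, let $G$ be a form of degree $e$ which does not vanish at the singular point, and choose a small Milnor ball $B\subset Y$ for $F/G$. Perturb $(F,G)$ slightly to span a Lefschetz pencil. The perturbed quotient is a morsification on $B$, and the base locus misses $B$. A nearby smooth member thus meets $B$ in a copy of $M_2$ which avoids the base locus. The twist belonging to a critical point in $B$ is supported in this copy and is conjugate there to $\tau_1$. So the induced map $\Gamma(M_2)^{ab}\to\Gamma(X^\circ)^{ab}$ takes the class of $\tau_1$ to $\tau$, and Proposition \ref{pro:milnor} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:even}]
By Lemma \ref{lem:pencil}, it is enough to show that $2\tau=0$. For $n=2$, this holds because $\tau_1^2=1$ in $\Gamma(M_1)$. For $e\ge3$, choose affine linear functions $z_0,\dots,z_n$ which are local coordinates on $Y$ centered at some point. The cubic $g_2(z)$, homogenized to degree $e$, gives a member with an $A_2$ point.

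Suppose $e=2$ and $Y$ is not a linear subspace. Near a general point, $Y$ is a graph over its tangent space whose second derivatives do not all vanish. So some affine linear function $w$ restricts to $Y$ as $Q(z)+O(|z|^3)$, with $Q$ a nonzero quadratic form. After a linear change of the $z_i$, we have $Q(1,0,\dots,0)\ne0$. On $Y$, the quadratic polynomial
\[z_0w+z_1^2+\cdots+z_n^2\]
then has a Hessian of corank one and a cubic term which is nonzero on the kernel of the Hessian. It therefore has an $A_2$ point. In the only remaining case $X$ is a quadric, for which the proposition follows from \cite[Theorem 1.1]{Lind}.
\end{proof}

\section{Complete intersections of odd dimension}\label{sec:odd}

Complex conjugation reverses orientation in odd complex dimensions, so the involutions of \cite{Lind} are unavailable. We identify $\delta_X$ by surgery instead. Throughout this section, $X$ is a smooth complete intersection of dimension $n=2\nu-1\ge3$ and multidegree $(d_1,\dots,d_r)$, with all $d_i\ge2$, and $d:=d_1\cdots d_r$.

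\begin{proposition}\label{pro:odd}
The twist $\delta_X$ is a power of $\mu$, and $\delta_X^{ab}=0$. It is a commutator if $n=3$, and a product of two commutators if $d$ is large in terms of $n$. It is not a commutator if $n\equiv1\pmod4$ and $d\equiv\pm3\pmod8$.
\end{proposition}

Writing $x$ for the hyperplane class, we have $c_1(X)=(n+1+\sum(1-d_i))x$. So $X$ is spin exactly when an even number of the $d_i$ are even. Otherwise $\delta_X=1$ and $d$ is even, and there is nothing to prove. We may thus assume that either $d$ is odd, or $4\mid d$ and $d_1$ is even.

We build a manifold bounded by $O(X^\circ,\delta_X)$ in Subsection \ref{sub:fibration} and do surgery on it in Subsection \ref{sub:sphere}. Subsections \ref{sub:upper} and \ref{sub:lower} bound the number of commutators from above and below.

\subsection{A fibration with an odd section}\label{sub:fibration}

If $d$ is odd, let $Y$ be a smooth complete intersection of dimension $n+1$ and multidegree $(d_1,\dots,d_r)$, and define $W\subset Y\times\PP^1$ by
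\[s_0\ell_0+s_1\ell_1=0,\]
where $\ell_0,\ell_1$ are generic linear forms. If $4\mid d$, let $Y$ instead have dimension $n+2$ and multidegree $(d_2,\dots,d_r)$, and define $W\subset Y\times\PP^1$ by
\[s_0\ell_0+s_1\ell_1=s_0^{d_1}F_0+s_1^{d_1}F_1=0,\]
where $F_0,F_1$ are generic forms of degree $d_1$.

These linear systems are ample and free of base points. By the theorems of Bertini and Lefschetz, $W$ is smooth of dimension $n+1$ and the map $W\to\PP^\infty\times\PP^1$ is $(n+1)$-connected. The general fiber of $W\to\PP^1$ is $X$. With $t$ the generator of $H^2(\PP^1)$, we have on $W$
\begin{equation}\label{eq:numbers}
x^nt=d,\qquad x^{n+1}=\begin{cases}d,&d\text{ odd},\\2d,&4\mid d.\end{cases}
\end{equation}
A common zero in $Y$ of the $\ell_i$, and in the second case also of the $F_i$, gives a constant section $S$. Its normal bundle has odd degree, namely $-1$ or $-1-d_1$.

Let $W_0$ be $W$ with the preimage of a small open disk of regular values removed. Let $V$ be $W_0$ with an open fiberwise tubular neighborhood of the disk $S\cap W_0$ removed. The framing argument in the proof of Lemma \ref{lem:pencil} shows that
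\[\partial V=O(X^\circ,\delta_X).\]

\begin{lemma}\label{lem:conn}
The manifold $V$ is simply-connected, the map $x\colon V\to\PP^\infty$ is $(n+1)$-connected, and $H_j(V,X^\circ)=0$ for $j\le n$. Inclusion induces isomorphisms $H_{n+1}(V)\cong H_{n+1}(W_0)$ and $H_*(V,X^\circ)\cong H_*(W_0,X)$.
\end{lemma}

\begin{proof}
Up to homotopy, $W_0$ and $X$ are obtained from $V$ and $X^\circ$ by attaching the same $2n$-cell. As $n+1\le2n-2$, this proves the last statement and lets us prove the others for $(W_0,X)$.

The group $\pi_1(W_0)$ is normally generated by a meridian of the removed fiber. This meridian bounds $S\cap W_0$, so $W_0$ is simply-connected. Compare the exact sequence
\begin{equation}\label{eq:gysin}
H_{j+1}(W)\to H_{j-1}(X)\to H_j(W_0)\to H_j(W)\to H_{j-2}(X)
\end{equation}
of the pair $(W,W_0)$ with that of $(\PP^\infty\times\PP^1,\PP^\infty\times D^2)$. Since $X\to\PP^\infty$ is $n$-connected, the five lemma shows that $H_j(W_0)\to H_j(\PP^\infty)$ is bijective for $j\le n$ and surjective for $j=n+1$. So $W_0\to\PP^\infty$ is $(n+1)$-connected, and it follows that $X\to W_0$ is $n$-connected.
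\end{proof}

\subsection{The twist as a homotopy sphere}\label{sub:sphere}

Since $H_n(W)=0$, the group $H:=H_{n+1}(W)\cong H^{n+1}(W)$ is a unimodular lattice. Put $u:=x^{\nu-1}t\in H$.

\begin{lemma}\label{lem:lattice}
The signature of $W$ is $8\kappa$ for an integer $\kappa$. The lattice $\widehat H:=H\oplus H_{n+1}(P_\kappa)$ has an isotropic summand $L$ of half rank with $u\in L$ and $x^\nu\cdot L\subset d\Z$.
\end{lemma}

\begin{proof}
Put $w:=x^\nu$ if $d$ is odd and $w:=x^\nu-u$ if $4\mid d$. By \eqref{eq:numbers}, we have $u^2=0$ and $u\cdot w=d$, while $w^2$ is $d$ in the first case and $0$ in the second. The map $H\to\Z^2$ given by pairing with $u$ and $w$ is onto, because $W\to\PP^\infty\times\PP^1$ is $(n+1)$-connected.

The stable tangent bundle of $W$ is pulled back from $\PP^\infty\times\PP^1$, so the middle Wu class is a polynomial in $x$ and $t$. Thus $H$ has a characteristic element $v=\alpha u+\beta w$ with $\alpha,\beta\in\{0,1\}$. If $d$ is odd, pairing with $u$ and $w$ gives $\beta=0$ and $\alpha=1$, so $v^2=0$. If $4\mid d$, then $v^2=2\alpha\beta d$. In both cases $\sigma(W)\equiv v^2\equiv0\pmod8$.

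Choose $y\in H$ with $y\cdot u=1$ and
\[y\cdot w=\begin{cases}(d+1)/2,&d\text{ odd},\\ \alpha d/2,&4\mid d.\end{cases}\]
Then $y^2\equiv y\cdot v\equiv\alpha\pmod2$. After adding to $y$ an element of the hyperbolic summand of $H_{n+1}(P_\kappa)$, we may assume $y^2=\alpha$. In both cases, $w':=w-dy$ now satisfies $w'\cdot u=0$ and $(w')^2=0$.

A unimodular lattice of signature zero is hyperbolic over $\Q$. So $u$ and $w'$ lie in an isotropic subspace of $\widehat H\otimes\Q$ of half dimension. Let $L$ be its intersection with $\widehat H$. For $\ell\in L$, we get $x^\nu\cdot\ell=w\cdot\ell=d\,(y\cdot\ell)$.
\end{proof}

\begin{lemma}\label{lem:sphere}
We have $\delta_X=\mu^{\kappa}$ in $\Gamma(X^\circ)$.
\end{lemma}

\begin{proof}
Put $\widehat V:=V\natural P_\kappa$. We have $H_{n+2}(W)\cong H^n(W)=0$, and $x^{\nu-1}$ identifies $H_{n-1}(X)$ with $\Z$. So \eqref{eq:gysin} and the sequence of the pair $(W_0,X)$ give exact sequences
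\begin{gather*}
0\to H_n(X)\to H_{n+1}(\widehat V)\xrightarrow{\ \iota\ }\widehat H\xrightarrow{\ u\cdot\ }\Z\to0,\\
0\to H_{n+1}(X)\to H_{n+1}(\widehat V)\to H_{n+1}(\widehat V,X^\circ)\to H_n(X)\to0.
\end{gather*}
Here $H_n(X)$ is free, say of rank $b$. The group $H_{n+1}(X)\cong\Z$ is generated by the Poincar\'e dual $\hat u$ of $x^{\nu-1}$, which satisfies $\iota(\hat u)=u$ and $\langle x^\nu,\hat u\rangle=d$. If $\widehat H$ has rank $2h$, the sequences show that $H_{n+1}(\widehat V,X^\circ)$ has rank $2(b+h-1)$.

As $L\subset u^\perp$, the preimage $\iota^{-1}(L)$ is an isotropic summand of rank $b+h$, and it contains $\hat u$. By Lemma \ref{lem:lattice}, $x^\nu/d$ defines a homomorphism $\iota^{-1}(L)\to\Z$ taking $\hat u$ to 1. Let $U$ be its kernel. Then $\iota^{-1}(L)=\Z\hat u\oplus U$, so $U$ maps isomorphically onto a summand of $H_{n+1}(\widehat V,X^\circ)$ of rank $b+h-1$.

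The map $x\colon\widehat V\to\PP^\infty$ is $(n+1)$-connected and kills $U$, so the elements of $U$ are spherical by the relative Hurewicz theorem. The stable tangent bundle of $\widehat V$ is pulled back from $\PP^\infty$, and $\pi_{n+1}(\PP^\infty)=0$. Embedded spheres representing a basis of $U$ therefore have stably trivial normal bundles. Their self-intersection numbers vanish, so these bundles are trivial. Lemma \ref{lem:surgery} gives $\delta_X\mu^{-\kappa}=1$.
\end{proof}

\subsection{Upper bounds on commutator length}\label{sub:upper}

If $X=\PP^n$, then $W$ is a bundle over $\PP^1$, so $\kappa=0$ and $\delta_X=1$. In all other spin cases we have the following.

\begin{lemma}\label{lem:A4}
If some $d_i\ge3$, or if $r\ge2$, then $M_4$ embeds in $X^\circ$ preserving orientation.
\end{lemma}

\begin{proof}
The cubic polynomial
\[g:=z_1z_2+z_0(z_1^2-z_0z_2)+z_3^2+\cdots+z_n^2\]
has an $A_4$ point at the origin. Indeed, in the coordinates $\zeta_1:=z_1-z_0^2$ and $\zeta_2:=z_2+2z_0^3+z_0\zeta_1$ it equals $z_0^5+\zeta_1\zeta_2+z_3^2+\cdots+z_n^2$.

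Use coordinates $z_0,\dots,z_n,w_2,\dots,w_r$ on $\C^{n+r}$. If some $d_i\ge3$, take the equations $g=w_2=\cdots=w_r=0$. Otherwise, replace the first two by the quadrics
\[z_1z_2+z_0w_2+z_3^2+\cdots+z_n^2=0,\qquad w_2-z_1^2+z_0z_2=0.\]
In a suitable order, these equations have degrees at most $d_1,\dots,d_r$. After we add a small constant to the first one, they cut out a compact copy of $M_4$ transversely. This copy persists under a much smaller generic perturbation among polynomials of degrees $d_1,\dots,d_r$, and the perturbed equations define a smooth complete intersection diffeomorphic to $X$.
\end{proof}

Together with Lemma \ref{lem:sphere} and Proposition \ref{pro:milnor}, this proves $\delta_X^{ab}=0$. It also gives $b_n(X)\ge4$, since $M_4$ has unimodular intersection form.

To count commutators, we use the fact that $X$ has at least $b_n(X)/2-1$ connected summands $S^n\times S^n$ \cite{Wood,LW}. For $n=3$, a generator of $\Gamma(D^6)\cong\Z/28$ is a commutator $[a,c]$ in $\Gamma((S^3\times S^3)^\circ)$; see \cite{Kry} or \cite[Subsection 2.5]{KS}. This element is central, so its powers are the commutators $[a^j,c]$. Hence $\delta_X$ is a commutator when $n=3$.

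For general $n$ we use the displacement trick of Burago, Ivanov and Polterovich \cite{BIP}.

\begin{lemma}\label{lem:two}
If $d$ is large in terms of $n$, then $\delta_X$ is a product of two commutators.
\end{lemma}

\begin{proof}
Let $X_j$ be the complete intersection of dimension $j$ with the multidegree of $X$, and let $\beta_j:=(-1)^j(\chi(X_j)-j-1)\ge0$ be its primitive Betti number. We can realize $X_j$ as a $d_r$-fold cover, branched along $X_{j-1}$, of a complete intersection of multidegree $(d_1,\dots,d_{r-1})$. If $\beta_j'\ge0$ is the primitive Betti number of the latter, comparing Euler characteristics gives
\[\beta_j=d_r\beta_j'+(d_r-1)(\beta_{j-1}+(-1)^j).\]
Thus $\beta_j\ge\beta_{j-1}-1$. As $\beta_0=d-1$, we get $b_n(X)\ge d-n-1$.

The double of $M_4$ is $Z:=\#^4(S^n\times S^n)$, so $M_4$ embeds in $Z^\circ$. Since $\mu$ has finite order, Proposition \ref{pro:milnor} gives a number $p=p(n)$ such that every power of $\mu$ is a product of $p$ commutators in $\Gamma(Z^\circ)$. For large $d$, the manifold $X$ has $p$ connected summands $Z$. By the disk theorem, some diffeomorphism $F$ of $X^\circ$ rel boundary permutes them cyclically.

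Write $\delta_X=c_0\cdots c_{p-1}$, where the $c_i$ are commutators of classes supported in one fixed summand. For $a$ supported in that summand, put $a^{(i)}:=F^iaF^{-i}$. Classes with distinct superscripts in $\{0,\dots,p-1\}$ commute, so $C:=\prod_{i=0}^{p-1}c_i^{(i)}$ is a single commutator. Set
\[G:=\prod_{i=0}^{p-2}(c_{i+1}\cdots c_{p-1})^{(i)}.\]
Then $CG=\prod_{i=0}^{p-1}(c_i\cdots c_{p-1})^{(i)}=\delta_X\,FGF^{-1}$, and so $\delta_X=C\cdot GFG^{-1}F^{-1}$.
\end{proof}

\subsection{A lower bound on commutator length}\label{sub:lower}

The condition $d\equiv\pm3\pmod8$ is familiar from the Kervaire invariant of complete intersections \cite{Wood,Och}. It enters here through the following congruence.

\begin{lemma}\label{lem:signature}
If $d$ is odd, then $\sigma(W)\equiv d^2-1\pmod{16}$.
\end{lemma}

\begin{proof}
With $X_j$ as above, $W$ is the blow-up of $X_{n+1}$ along $X_{n-1}$, so $\sigma(W)=\sigma(X_{n+1})-\sigma(X_{n-1})$. Hirzebruch's formula \cite[Section 22]{Hir} reads
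\[\sum_{j\ge0}\sigma(X_j)z^j=\frac1{1-z^2}\prod_{i=1}^r\rho_{d_i},\qquad\rho_e:=\frac{\tanh e\theta}{\tanh\theta},\qquad z=\tanh\theta.\]
Hence $\sigma(W)$ is the coefficient of $z^{n+1}$ in $\prod\rho_{d_i}$.

Put $s:=\sinh^2\theta=z^2+z^4+\cdots$. For odd $e$, both $\sinh e\theta/\sinh\theta$ and $\cosh e\theta/\cosh\theta$ are symmetric integral Laurent polynomials in $\exp(2\theta)$. They are therefore integral polynomials in $4s=\exp(2\theta)+\exp(-2\theta)-2$, and the second has constant term 1. So $\rho_e\in\Z[[4s]]$. Expanding to first order in $s$ and using $8\mid e^2-1$, we find
\[\rho_e\equiv e-\tfrac13e(e^2-1)s\equiv e+(e^2-1)s\pmod{16}.\]
Multiplying these gives $\prod\rho_{d_i}\equiv d+(d^2-1)s\pmod{16}$, and the lemma follows.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{pro:odd}]
Let $n\equiv1\pmod4$ and $d\equiv\pm3\pmod8$, and suppose $\delta_X=[a,c]$. Let $E_0$ be the $X$-bundle with framed section over the one-holed torus whose monodromies are $a$ and $c$. Its boundary and $\partial W_0$ both have monodromy $\delta_X=\delta_X^{-1}$, so we may glue them in a way that matches the framed sections. The result is a closed oriented manifold $C$ containing a torus with trivial normal bundle, the union of the two sections.

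With $\Z/2$ coefficients, $H_2(X)$ surjects onto $H_2(W_0)$ and $H_2(E_0)$, and the boundary circle of the section generates $H_1(\partial W_0)$. By the Mayer--Vietoris sequence, $H_2(C;\Z/2)$ is generated by $H_2(X;\Z/2)$ and the torus. The class $w_2(C)$ vanishes on both, so $C$ is spin. Its dimension is $2n+2\equiv4\pmod8$, and Ochanine's theorem \cite{Och} says that closed spin manifolds of such dimensions have signature divisible by 16.

Capping $E_0$ with $X\times D^2$ gives an $X$-bundle over $T^2$. This bundle has signature zero, because pulling back along self-covers of $T^2$ multiplies the signature by the degree while the Betti numbers stay bounded. Novikov additivity and Lemma \ref{lem:signature} now give $\sigma(C)=\sigma(W)\equiv8\pmod{16}$, a contradiction.
\end{proof}

\begin{remark}\label{rmk:cubic}
The twist can also be nontrivial when $n=3$. If it were trivial for the cubic threefold, there would be a bundle $E\to S^2$ with this fiber and $w_2(E)\equiv t$. Extend $x$ over $E$, put $A:=x^4$, and write $p_1(E)=-4x^2+2\beta xt$ with $\beta\in\Q$. As $\sigma(E)=0$ and $x^3t=3$, the spin$^c$ Dirac operator with first Chern class $t+2jx$ has index
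\[\frac{A-3\beta}{56}+\frac{j^4A+j^2(2A-3\beta)}{24}+\frac{j^3+j}4.\]
Integrality for $j=0,1,2$ forces $\beta$ to be an odd integer with $3\beta\equiv A\equiv\beta+4\pmod8$, which is impossible. This appears to conflict with the statement, in the outline of the arXiv version of \cite{KS}, that fixing a disk does not change the group denoted $\mathcal K(M)$ there. Our proofs use neither that statement nor this remark.
\end{remark}

\section{Boundary Dehn twists which survive abelianization}\label{sec:four}

We return to dimension four. Proposition \ref{pro:four} contains Theorem \ref{thm:main}(c) and the last statement of Corollary \ref{cor:bundles}.

\begin{proposition}\label{pro:four}
For each positive $m\equiv2\pmod4$, there are infinitely many pairwise nondiffeomorphic symplectic manifolds $X$ homeomorphic to $E(m)$ such that every $X$-bundle over a CW complex has spin vertical tangent bundle. For each of them, $\delta_X$ is nontrivial and $\Gamma(X^\circ)\cong\langle\delta_X\rangle\times\Gamma(X)$.
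\end{proposition}

For an $X$-bundle $\pi\colon E\to B$, let $T_vE$ be the vertical tangent bundle, and let $H^+(E)\to B$ be a maximal positive-definite subbundle of the flat bundle with fiber $H^2(X;\R)$. Subsection \ref{sub:constraint} expresses $w_2(T_vE)$ in terms of $H^+(E)$. Subsection \ref{sub:knots} constructs the manifolds, and Subsection \ref{sub:rigid} shows that $H^+(E)$ is trivial for all their bundles.

\subsection{A constraint on bundles over surfaces}\label{sub:constraint}

We use the following theorem of Baraglia and Konno \cite[Corollary 1.3]{BK22}; see also \cite[Theorem 2.2]{BK25}. Let $(X,\mathfrak s)$ be a closed spin$^c$ 4-manifold with $b_1=0$, $b^+\equiv3\pmod4$ and odd Seiberg--Witten invariant. For any smooth family $E$ of spin$^c$ manifolds with fiber $(X,\mathfrak s)$ over a compact base, the families Dirac index $D_E$ satisfies
\begin{equation}\label{eq:BK}
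c_1(D_E)\equiv w_2(H^+(E))\pmod2.
\end{equation}

For orientable $B$ and $32\mid c_1(\mathfrak s)$, the next lemma comes from the argument of \cite[Subsection 4.2]{BK25}; compare \cite[Lemma 4.8]{Lind}. The $K$-theoretic identity which replaces 32 by 8 appears in \cite[Section 2]{Kon}. We give a proof because the splitting requires nonorientable $B$.

\begin{lemma}\label{lem:constraint}
Let $X$ be a simply-connected closed spin 4-manifold with $\sigma(X)\equiv16\pmod{32}$ and $b^+(X)\equiv3\pmod4$. Let $\mathfrak s$ be a spin$^c$ structure with odd Seiberg--Witten invariant and $8\mid c_1(\mathfrak s)$. If $\pi\colon E\to B$ is an $X$-bundle over a closed connected surface whose monodromy fixes $c_1(\mathfrak s)$, then $w_2(T_vE)=\pi^*w_2(H^+(E))$.
\end{lemma}

\begin{proof}
With coefficients in $\Z$ or $\Z/2$, the Serre spectral sequence gives an exact sequence
\[0\to H^2(B)\to H^2(E)\to H^2(X)^{\pi_1(B)}\to0.\]
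Since $X$ is spin and $H^3(B;\Z)=0$, there is a Hermitian line bundle $K\to B$ with $w_2(T_vE)\equiv\pi^*c_1(K)$. So $T_vE$ has a spin$^c$ structure $\mathfrak t$ with determinant $\pi^*K$, and on each fiber $\mathfrak t$ is induced by the spin structure. The invariant class $c_1(\mathfrak s)/8$ extends to the first Chern class of a line bundle $A\to E$. Then $\mathfrak t\otimes A^4$ restricts to $\mathfrak s$ on the fibers.

As $\dim E=6$, the bundle $A$ is pulled back from $\PP^3$, so $(A-1)^4=0$ in complex $K$-theory. Hence
\[A^4-1=4(A-1)+6(A-1)^2+4(A-1)^3\]
is divisible by 2. The families indices of $\mathfrak t\otimes A^4$ and $\mathfrak t$ therefore have the same first Chern class modulo 2.

Give $\pi^*K$ the trivial connection along each fiber. A unit vector $v\in K_b$ determines a quaternionic structure $J_v$ on the spinors of $\mathfrak t$ over $E_b$. It commutes with the Dirac operator, and $J_{\lambda v}=\lambda J_v$ for $\lambda\in U(1)$. The top complex exterior power of a quaternionic vector space has a generator $e_1\wedge Je_1\wedge e_2\wedge Je_2\wedge\cdots$, which is canonical up to positive scalars. Applied to the kernel and cokernel, this gives a unit vector $\omega(v)$ in the determinant line of the Dirac operator. It depends continuously on $v$, as one sees by stabilizing locally with a quaternionic vector space to make the operators surjective. We have $\omega(\lambda v)=\lambda^k\omega(v)$, where $k=-\sigma(X)/16$ is the quaternionic index. So the determinant line bundle of the index of $\mathfrak t$ is $K^k$.

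Since $k$ is odd, \eqref{eq:BK} applied to $\mathfrak t\otimes A^4$ gives $w_2(H^+(E))\equiv c_1(K)$, as required.
\end{proof}

\subsection{Knot surgery on linearly dependent tori}\label{sub:knots}

Surgery on several disjoint tori in a $K3$ surface goes back to Gompf and Mrowka \cite{GM}. McMullen and Taubes \cite{MT} used four tori with one linear relation, together with the Newton polytope of the Seiberg--Witten invariant, to distinguish symplectic forms. We use a similar configuration to restrict diffeomorphisms. Below we identify $H_2$ with $H^2$.

Fix a positive $m\equiv2\pmod4$. The manifold $E(m)$ is spin, with $\sigma=-8m\equiv16\pmod{32}$ and $b^+=2m-1\equiv3\pmod4$. View it as the symplectic fiber sum of $m$ copies of $E(1)$ arranged from left to right \cite{GS}. It contains $m-1$ disjoint necks $T^3\times(0,1)$, on which the symplectic form is a product of area forms on the fiber and on an annulus. Each neck separates $E(m)$ into two simply-connected pieces.

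Let $F$ be the class of the fiber, and let $R_j,R_j'$ be the classes of the other two coordinate tori in the $j$th neck. These $2m-1$ classes span an isotropic subspace $I\subset H_2(E(m);\R)$. Each coordinate circle of the fiber in the $j$th neck bounds on both sides, away from the other necks, because the vanishing cycles of $E(1)$ generate the first homology of its fiber. This gives two closed surfaces which are dual to $R_j,R'_j$ and pair trivially with $F$ and with the remaining $R_i,R'_i$. As $F$ meets a section once, the $2m-1$ classes form a basis of a direct summand. In particular, $\dim I=b^+$.

At distinct levels $T^3\times\{\mathrm{pt}\}$, choose linear tori in the classes
\[F+R_j,\qquad F+R_j',\qquad F+R_j+R_j'\]
in the $j$th neck for each $j$, and also a fiber at the left end of the first neck. Call them $T_1,\dots,T_{3m-2}$ from left to right, so that $T_1=F$. They are disjoint and have square zero, and they are symplectic because they are graphs over the fiber within a level. Their classes are primitive, are pairwise nonproportional, and span $I$.

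Knot surgery along $T_i$ with a knot $K_i$ replaces a tubular neighborhood of $T_i$ by the product of $S^1$ with the exterior of $K_i$. We glue the longitude of $K_i$ to the meridian of $T_i$, and the product of $S^1$ with the meridian of $K_i$ to a linear torus parallel to $T_i$. We use the theorem of Fintushel and Stern \cite{FS98} in the form given in \cite[Lecture 3]{FS09}. Suppose $Z$ is a closed 4-manifold with $b^+>1$, $T\subset Z$ is a homologically essential torus of square zero, and $Z$ and $Z\setminus T$ are simply-connected. Then the result $Z_K$ of knot surgery is homeomorphic to $Z$, and under the natural isometry of their homology lattices,
\[\SW_{Z_K}=\SW_Z\cdot\Delta_K(e^{2T}).\]
Here $\SW_Z=\sum_{\mathfrak s}\SW(Z,\mathfrak s)e^{c_1(\mathfrak s)}$, and $\Delta_K$ is the symmetrized Alexander polynomial. If $T$ is symplectic and $K$ is fibered, then $Z_K$ is symplectic, with the form unchanged away from $T$.

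\begin{lemma}\label{lem:simply}
If the surgeries are performed in the order $T_1,T_2,\dots$, then at each step the current manifold and the complement of the current torus are simply-connected.
\end{lemma}

\begin{proof}
Take a thin slab $T^3\times[a,b]$ around $T_i$, and let $C_i$ and $C_i'$ be the parts of the current manifold to its left and right. The part $C'_i$ has not been altered, so it is simply-connected. Assume inductively that $C_i$ is simply-connected, as it is for $i=1$. The current manifold and the complement of $T_i$ are obtained, up to homotopy, by gluing $C_i$ to $C_i'$ along the connected sets $T^3$ and $T^3\setminus T_i$. So both are simply-connected.

Now remove a neighborhood of $T_i$ from the union of $C_i$ and the slab. The fundamental group of what remains is normally generated by the meridian of $T_i$. Loops on a parallel linear torus are trivial in it, since they can be pushed into $C_i$. After surgery, the $S^1$ factor and the meridian of $K_i$ are therefore trivial. So is the whole knot group, and with it the longitude of $K_i$, which is the meridian of $T_i$. The surgered union is thus simply-connected.

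If $T_{i+1}$ lies in the same neck, this union is $C_{i+1}$ up to a collar. Otherwise we must also attach a copy of $E(1)$ with two fibers removed. The fundamental group of that piece is normally generated by a meridian of the left fiber, which lies in the attaching region. So $C_{i+1}$ is simply-connected in either case.
\end{proof}

Let $K_i$ be the $(2,2\gamma_i+1)$ torus knot. It is fibered, with $\Delta_{K_i}(s)=s^{\gamma_i}-s^{\gamma_i-1}+\cdots+s^{-\gamma_i}$. Choose the $\gamma_i\ge1$ so that
\[\lambda_1:=2\gamma_1+m-2,\qquad\lambda_i:=2\gamma_i\quad(i\ge2)\]
are distinct multiples of 8. The resulting manifold $X$ is symplectic and homeomorphic to $E(m)$, hence spin. Since $\SW_{E(m)}=(e^F-e^{-F})^{m-2}$, we have, up to an overall sign,
\begin{equation}\label{eq:SW}
\SW_X=(e^F-e^{-F})^{m-2}\prod_{i=1}^{3m-2}\Delta_{K_i}(e^{2T_i}).
\end{equation}

\subsection{The action on homology and the splitting}\label{sub:rigid}

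\begin{lemma}\label{lem:rigid}
The manifold $X$ has a spin$^c$ structure $\mathfrak s$ with $\SW(X,\mathfrak s)=\pm1$, $c_1(\mathfrak s)\in I$ and $8\mid c_1(\mathfrak s)$. The set $\{\lambda_i\}$ is a diffeomorphism invariant of $X$. Every diffeomorphism of $X$ acts as the identity on $I$.
\end{lemma}

\begin{proof}
The Newton polytope of a product is the Minkowski sum of the Newton polytopes of its factors. By \eqref{eq:SW}, the convex hull of the basic classes is therefore
\[\mathcal P=\sum_i[-\lambda_iT_i,\lambda_iT_i]\subset I.\]
Each vertex has the form $\sum\pm\lambda_iT_i$. Its coefficient in \eqref{eq:SW} is a product of extreme coefficients of the factors, and so is $\pm1$. This proves the first claim.

The face of $\mathcal P$ on which a linear functional is maximal is a translate of the sum of the segments killed by that functional. No two segments are parallel, so the edges of $\mathcal P$ are translates of single segments, and every segment occurs. As $T_i$ is primitive, the edges parallel to it have lattice length $2\lambda_i$. Diffeomorphisms between these manifolds preserve orientation, since $\sigma\ne0$, and so they preserve the sets of basic classes. This proves the second claim.

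Because the $\lambda_i$ are distinct, it also shows that a diffeomorphism $f$ of $X$ satisfies $f_*T_i=\pm T_i$ for every $i$. In the relation
\[F+(F+R_j+R_j')=(F+R_j)+(F+R_j'),\]
any three of the four classes are independent. Applying $f_*$ shows that their four signs agree. Since $F$ occurs for every $j$, we get $f_*|_I=\pm\mathrm{id}$.

Let $H^+\subset H^2(X;\R)$ be any maximal positive-definite subspace. Orthogonal projection $I\to H^+$ is injective, because its kernel is isotropic and lies in a negative-definite subspace. As $\dim I=b^+$, it is an isomorphism. An orientation of $I$ thus orients all such subspaces coherently, and so determines a homology orientation of $X$. If $f_*|_I=-\mathrm{id}$, then $f$ reverses this orientation, since $b^+$ is odd. Naturality of the Seiberg--Witten invariant would then make the coefficients of $e^c$ and $e^{-c}$ in $\SW_X$ opposite for every $c\in I$. But $m$ is even, so \eqref{eq:SW} is invariant under $c\mapsto-c$, and it is nonzero. Hence $f_*|_I=\mathrm{id}$.
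\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:four}]
By Lemma \ref{lem:rigid}, varying the $\lambda_i$ gives infinitely many diffeomorphism types. Fix one of them, and let $\pi\colon E\to B$ be an $X$-bundle over a connected base. The monodromy fixes $I$ pointwise, so it fixes $c_1(\mathfrak s)$, and $I$ defines a trivial subbundle of the cohomology bundle. This subbundle projects isomorphically onto $H^+(E)$, which is therefore trivial. If $B$ is a closed surface, Lemma \ref{lem:constraint} gives $w_2(T_vE)=0$.

For general $B$, we have $w_2(T_vE)=\pi^*\epsilon$ for a unique $\epsilon\in H^2(B;\Z/2)$, because $X$ is spin and simply-connected. Every class in $H_2(B;\Z/2)$ is represented by a map from a closed surface. Pulling back $E$ along these maps shows that $\epsilon=0$.

Finally, suppose $\delta_X$ were a product of squares in $\Gamma(X^\circ)$. The construction preceding Corollary \ref{cor:bundles} would give an $X$-bundle over a closed surface with $w_2(T_vE)\ne0$, which we have just excluded. The quotient of a group by the subgroup generated by its squares is a vector space over $\Z/2$, so there is a homomorphism $\varphi\colon\Gamma(X^\circ)\to\Z/2$ with $\varphi(\delta_X)\ne0$. The surjection $\Gamma(X^\circ)\to\Gamma(X)$ has kernel $\{1,\delta_X\}$. Together with $\varphi$, it gives an isomorphism $\Gamma(X^\circ)\to\Z/2\times\Gamma(X)$.
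\end{proof}

\end{document}
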